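\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Poi}{\mathrm{Poisson}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{prevproof}[2]{\noindent{\em Proof of {#1}~\ref{#2}:}}{\hfill$\square$\medskip}

\title{Private Identity Testing with Optimal Sample Complexity\\ for Every Reference Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sample complexity of differentially private identity testing for every reference distribution. A tester knows a distribution $q$ on $n$ symbols and receives samples from an unknown $p$. It must tell $p=q$ from $\dtv(p,q)\ge\alpha$ with error probability at most $\beta$, subject to $(\ve,\delta)$-differential privacy. The bound of Cai, Daskalakis and Kamath for this task was improved by Acharya, Sun and Zhang to one that is optimal for the worst $q$ and constant $\beta$.

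We give an explicit function of $(q,\alpha,\beta,\ve,\delta)$ that equals the optimal sample size up to a constant factor, whenever $\alpha$ is bounded away from $1$. The upper and lower bounds hold at the same $\alpha$. To our knowledge this is new even without privacy, where the bounds of Valiant and Valiant can be polynomially far apart and Canonne posed a tight characterization as an open problem. As a special case, we obtain the optimal dependence on $\beta$ for the worst $q$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{identity testing}, an analyst has a model $q$ for a population and wants to know whether the true distribution $p$ agrees with it. When each observation is a person's record, the verdict should reveal little about any single observation. \emph{Differential privacy}~\cite{DMNS06} makes this requirement precise. We ask how many observations a private test needs in order to distinguish $p=q$ from $\dtv(p,q)\ge\alpha$, with both error probabilities at most $\beta$.

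For a domain of size $n$, Cai, Daskalakis and Kamath~\cite{CDK17} gave an $(\ve,0)$-private test that uses
\[
\tilde O\left(\max\left\{\frac{\sqrt n}{\alpha^2},\frac{\sqrt n}{\alpha^{3/2}\ve},\frac{n^{1/3}}{\alpha^{5/3}\ve^{2/3}}\right\}\log\frac1\beta\right)
\]
samples. Acharya, Sun and Zhang~\cite{ASZ18} then showed that, for constant $\beta$ and the worst $q$, the answer is
\begin{equation}\label{eq:asz}
\Theta\left(\frac{\sqrt n}{\alpha^2}+\frac{\sqrt n}{\alpha\sqrt\ve}+\frac{n^{1/3}}{\alpha^{4/3}\ve^{2/3}}+\frac1{\alpha\ve}\right).
\end{equation}
However, the analyst has one particular $q$, which may be far easier than the worst one. She may also want a small $\beta$, and repeating the test multiplies all of \eqref{eq:asz} by $\log(1/\beta)$.

Our main result gives the sample complexity for every $q$ and $\beta$, under both pure and approximate privacy. Order the symbols so that $q_1\ge\dots\ge q_n$, and put
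\begin{equation}\label{eq:LKB}
L=\log\frac1\beta,\qquad K=\frac1\ve\log\left(1+\frac1{\beta+\delta/(e^\ve-1)}\right),\qquad B=K+L .
\end{equation}
For $\delta=0$ and $\ve\le1$ we have $B=\Theta(L/\ve)$. When no privacy is required, we set $K=0$. For $m,t>0$ let
\[
t_0(m)=\max\left\{\frac Bm,\sqrt{\frac{L(1-q_1)}m}\right\},\qquad
w_i(m,t)=\max\left\{\frac{B\sqrt{1+mq_i}}{m^2t},\left(\frac{Lq_i^2}{m^2t}\right)^{1/3}\right\},
\]
and define
\begin{equation}\label{eq:M}
\rho(m)=\min_{t\ge t_0(m)}\left\{t+\sum_{i\ge2}\frac{q_i}{\big(1+\sqrt{q_i/w_i(m,t)}\big)^2}\right\},\qquad
M=\inf\{m>0:\rho(m)\le\alpha\}.
\end{equation}
Informally, $\rho(m)$ is the amount of probability mass that can be moved without a test on $m$ samples noticing. We prove that \emph{$\Theta(M)$ samples are necessary and sufficient}. The upper bound (Theorem~\ref{thm:ub}) holds for all parameters. The lower bound (Theorem~\ref{thm:lb}) holds when $\alpha$ is bounded away from $1$ and some distribution is $\alpha$-far from $q$. In particular, it holds for all $\alpha\le1/2$.

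This has three consequences.
\begin{enumerate}
\item For the worst $q$, with $\delta=0$, $\ve\le1$ and $\alpha\le1/16$, the sample complexity is
\[
\Theta\left(\frac{\sqrt{nL}+L}{\alpha^2}+\frac{\sqrt{nL}}{\alpha\sqrt\ve}+\frac{n^{1/3}L^{2/3}}{\alpha^{4/3}\ve^{2/3}}+\frac L{\alpha\ve}\right)
\]
(Corollary~\ref{cor:worst}). No term that grows with $n$ pays the full factor $L$.
\item For a general $q$, the three occurrences of $n$ in \eqref{eq:asz} turn into three different quantities: $\|v\|_{2/3}^2$, $\|v\|_0$ and $\|v\|_{1/2}$, where $v$ is a truncation of $q$ (Proposition~\ref{prop:norms}). This simpler description is tight up to a constant rescaling of $\alpha$.
\item Formula \eqref{eq:M} also settles the cases where such a rescaling matters. For example, let $q$ have one atom of mass $1-\alpha$ and be uniform elsewhere, and let $\ve$ and $\beta$ be constants. Truncated norms only place the answer between $1/\alpha$ and $\sqrt n/\alpha$. It is in fact $\Theta(n^{2/5}/\alpha)$ (Proposition~\ref{prop:example}).
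\end{enumerate}
Our results concern orders of magnitude. The constants in the proofs are large, and we make no claim about practical performance.

\paragraph{Approach.}
Our test estimates the missing mass $\sum_i(q_i-p_i)_+$ by adding up one score per symbol. It uses two kinds of score.
\begin{enumerate}
\item A \emph{common} symbol receives a score that is quadratic near its expected count and linear further out. Each symbol has its own transition point. The linear part bounds the sensitivity, so no filtering step is needed.
\item A \emph{rare} symbol receives a large positive score if it appears at least twice, and a small negative score if it appears exactly once. Almost all the mass of the rare symbols can be moved unnoticed. These scores detect the small remainder, which is lost if rare symbols are merged or discarded.
\end{enumerate}
The lower bound has the same two parts. Heavy symbols trade mass in pairs. Most light symbols are deleted, and the survivors are inflated. The resulting distributions may fall slightly short of distance $\alpha$, but we show that any correct test must reject them anyway. This step is what keeps $\alpha$ the same in both bounds.

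\paragraph{Related Work.}
Besides~\cite{CDK17,ASZ18}, private identity testing was studied by Aliakbarpour, Diakonikolas and Rubinfeld~\cite{ADR18}. The reduction to uniformity testing of Acharya, Canonne and Tyagi~\cite{ACT18} yields upper bounds in which $n$ is replaced by an effective support size of $q$. Optimal private tests between two \emph{simple} hypotheses were found in~\cite{CKMSU19}, using clamped scores. Kim~\cite{Kim26b} recently obtained sharp private rates for smooth two-sample testing at fixed error levels.

Without privacy, the worst-case dependence on $\beta$ was determined by Diakonikolas, Gouleakis, Peebles and Price~\cite{DGPP18}, whose statistic is the one privatized in~\cite{ASZ18}. See~\cite{Kim26a} for unequal errors. Valiant and Valiant~\cite{VV17} introduced bounds for each $q$ in terms of a truncated $\ell_{2/3}$ quasinorm; see also~\cite{BCG19,BW19,CC20}. These bounds match only after rescaling $\alpha$, and Canonne~\cite{Can24} asked for a characterization up to constant factors in the sample size. The case $K=0$ of our result gives one for $\alpha$ bounded away from $1$. The three quasinorms in Proposition~\ref{prop:norms} also appear in tolerant testing~\cite{CJKL22}.

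Several ingredients of our proofs come from earlier work. Gupta and Price~\cite{GP22} used Huber's loss for uniformity testing, and the quadratic part of our score is a debiased $\chi^2$ term as in~\cite{VV17,ADK15}. Using a statistic to set the bias of a coin follows~\cite{CDK17,ASZ18}. Paired perturbations go back to Paninski~\cite{Pan08}. Our use of Lipschitz functions in the lower bound is a dual form of the coupling method of~\cite{ASZ18}; a related transport argument appears in~\cite{Kim26b}. Claim~\ref{clm:exp} is an exponential inequality of the type studied in~\cite{BL98,BG99}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $q_1\ge\dots\ge q_n\ge0$, $\alpha\in(0,1]$, $\beta\in(0,1/3]$, $\ve>0$ and $\delta\ge0$. Logarithms are natural, so $B\ge L>1$. We call $p$ \emph{far} if $\dtv(p,q)=\sum_i(q_i-p_i)_+\ge\alpha$. A far distribution exists if and only if $\alpha\le1-q_n$.

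\begin{definition}
Two datasets in $[n]^m$ are \emph{neighbors} if they differ in one entry. A randomized algorithm $\mathcal T$ is \emph{$(\ve,\delta)$-differentially private} if $\Pr[\mathcal T(x)\in S]\le e^\ve\Pr[\mathcal T(x')\in S]+\delta$ for all neighbors $x,x'$ and all sets $S$ of outputs.
\end{definition}

\begin{definition}
An \emph{$(\alpha,\beta)$-tester} for $q$ receives independent samples from $p$. It accepts with probability at least $1-\beta$ when $p=q$, and rejects with probability at least $1-\beta$ when $p$ is far. We write $m^*$ for the least sample size of an $(\ve,\delta)$-differentially private $(\alpha,\beta)$-tester. When $K=0$, the privacy requirement is dropped.
\end{definition}

As in~\cite{CDK17}, separate error targets $\beta_{\rm I},\beta_{\rm II}$ are met by taking $\beta$ to be their minimum. Our lower bound is for a common target.

Let $\eta=\delta/(e^\ve-1)$ and $\gamma=\beta+\eta$, so that $e^{\ve K}=1+1/\gamma$. For probabilities $r,r'$,
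\begin{equation}\label{eq:shift}
r\le e^\ve r'+\delta\iff r+\eta\le e^\ve(r'+\eta).
\end{equation}

\paragraph{Poisson variables.}
We write $\E_\mu\varphi$ for $\E[\varphi(N)]$ with $N\sim\Poi(\mu)$, and $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$. For $\varphi$ of at most polynomial growth, termwise differentiation gives
\begin{equation}\label{eq:deriv}
\frac{d}{d\mu}\E_\mu\varphi=\E_\mu\nabla\varphi=\frac{\E[\varphi(N)(N-\mu)]}{\mu},
\end{equation}
where the last expression requires $\mu>0$. We also use the standard tail bounds (see~\cite[Chapter 2]{BLM13}): for $x>0$,
\begin{equation}\label{eq:tails}
\Pr\big[N>\mu+\sqrt{2\mu x}+x/3\big]\le e^{-x},\qquad \Pr\big[N<\mu-\sqrt{2\mu x}\big]\le e^{-x}.
\end{equation}

\paragraph{The function $\rho$.}
The summands in \eqref{eq:M} are $H(q_i,w_i)$, where $H(x,y)=xy/(\sqrt x+\sqrt y)^2$. The function $H$ is nondecreasing in each argument and homogeneous of degree one. With $z=\sqrt{x/y}$,
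\begin{equation}\label{eq:H}
\tfrac14\min\{x,y\}\le H(x,y)\le\min\{x,y\},\qquad \frac{xz}{1+z}\le x-H(x,y)\le2xz .
\end{equation}
The function $\rho$ is nonincreasing, tends to $0$, and satisfies $\rho(m)\ge B/m$. Hence $B/\alpha\le M<\infty$. The definitions also give, for every $a\ge1$,
\begin{equation}\label{eq:scale}
t_0(a^2m)\le t_0(m)/a,\qquad w_i(a^2m,t/a)\le w_i(m,t)/a .
\end{equation}

In the proofs we measure mass in expected counts. Given a sampling rate $s>0$, let
\[
\lambda_i=sq_i,\qquad \Lambda=s(1-q_1),\qquad T_0=s\,t_0(s)=\max\{B,\sqrt{L\Lambda}\}.
\]
Given also $T\ge T_0$, let
\begin{equation}\label{eq:omega}
A=\frac TB\ge1,\qquad \omega_i=s\,w_i(s,T/s)=\max\left\{\frac{\sqrt{1+\lambda_i}}A,\left(\frac{L\lambda_i^2}T\right)^{1/3}\right\}.
\end{equation}
The sequence $\omega_i$ is nonincreasing in $i$, and $\omega_i/\lambda_i=w_i/q_i$ is nondecreasing. Since $L/T\le1/A\le1$,
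\begin{equation}\label{eq:omegabound}
\omega_i\le\lambda_i+1/A .
\end{equation}

\section{Simple Bounds in Terms of Norms}\label{sec:simple}

We first relate $M$ to more familiar quantities. For $r>0$, let $k(r)$ be the least $k\ge1$ with $\sum_{i>k}q_i\le r$, and let $v=(q_2,\dots,q_{k(r)})$, which may be empty. Write $\|v\|_c=(\sum_iv_i^c)^{1/c}$, and let $\|v\|_0$ be the number of entries of $v$. Define
\[
\Phi(r)=\frac{\sqrt L\,\|v\|_{2/3}+L\|v\|_1}{r^2}+\frac{\sqrt{B\|v\|_0}}r+\frac{B^{2/3}\|v\|_{1/2}^{1/3}}{r^{4/3}}+\frac Br .
\]

\begin{proposition}\label{prop:norms}
For every $q$, we have $M=O(\Phi(\alpha/2))$ and $M=\Omega(\Phi(4\alpha))$.
\end{proposition}

\begin{proof}
For all $r,m,t>0$,
\begin{equation}\label{eq:sumw}
\sum_{i=2}^{k(r)}w_i(m,t)=\Theta\left(\frac{B\|v\|_0}{m^2t}+\frac{B\|v\|_{1/2}^{1/2}}{m^{3/2}t}+\Big(\frac{L\|v\|_{2/3}^2}{m^2t}\Big)^{1/3}\right).
\end{equation}
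For the upper bound, take $r=\alpha/2$, $t=\alpha/4$ and $m=C\Phi(r)$ with $C$ a large constant. Then \eqref{eq:sumw} is at most $\alpha/4$. Also $t\ge t_0(m)$, because $1-q_1\le\|v\|_1+r$. Bounding $H(q_i,w_i)$ by $w_i$ for $i\le k(r)$ and by $q_i$ otherwise gives $\rho(m)\le\alpha$.

For the lower bound, take $r=4\alpha$ and $k=k(r)$. Suppose that $\rho(m)\le\alpha$, with minimizer $t$. Then $t_0(m)\le t\le\alpha$, so $m\ge B/\alpha$ and $m\ge L\|v\|_1/\alpha^2$. This suffices if $k=1$, so let $k\ge2$. By \eqref{eq:H},
\[
\sum_{i\ge2}\min\{q_i,w_i\}\le4\alpha<\sum_{i\ge k}q_i .
\]
Since $w_i/q_i$ is nondecreasing, it follows that $w_i<q_i$ for $2\le i\le k$. Hence \eqref{eq:sumw} is at most $4\alpha$. Together with $t\le\alpha$, this gives the other three terms.
\end{proof}

Combining this with Theorems~\ref{thm:ub} and~\ref{thm:lb} below gives the worst case.

\begin{corollary}\label{cor:worst}
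For $\alpha\le1/16$, the maximum of $m^*$ over distributions $q$ on $[n]$ is
\[
\Theta\left(\frac{\sqrt{nL}+L}{\alpha^2}+\frac{\sqrt{nB}}\alpha+\frac{n^{1/3}B^{2/3}}{\alpha^{4/3}}+\frac B\alpha\right).
\]
The upper bound holds for all $\alpha\le1$.
\end{corollary}

\begin{proof}
We always have $\|v\|_1\le1$, $\|v\|_{2/3}\le\sqrt n$ and $\|v\|_{1/2},\|v\|_0\le n$. For uniform $q$ and $r\le1/4$, the vector $v$ has at least $n/4$ entries equal to $1/n$, so all four bounds are tight up to constants.
\end{proof}

\section{A Roadblock for Truncated Norms}\label{sec:roadblock}

The two sides of Proposition~\ref{prop:norms} truncate $q$ at different places, as do the bounds of~\cite{VV17}. The next example shows that both sides can be off by a power of $n$. This is why we work with $M$ rather than $\Phi$.

\begin{proposition}\label{prop:example}
Let $\alpha\le1/2$, $d=n-1\ge B$ and $q=(1-\alpha,\alpha/d,\dots,\alpha/d)$. Then $\Phi(4\alpha)=\Theta(B/\alpha)$ and $\Phi(\alpha/2)=\Theta(\sqrt{dB}/\alpha)$, whereas
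\[
M=\Theta\left(\frac{(dB)^{2/5}L^{1/5}+d^{1/3}B^{2/3}}\alpha\right).
\]
\end{proposition}

\begin{proof}
For $r=4\alpha$ the vector $v$ is empty, and for $r=\alpha/2$ it has $\Theta(d)$ entries. This gives the two values of $\Phi$.

Next, put $y=\alpha m^2t/(dB)$ and
\[
z^2=\frac{q_2}{w_2(m,t)}=\min\left\{\frac y{\sqrt{1+\alpha m/d}},\ (yB/L)^{1/3}\right\}.
\]
The expression minimized in \eqref{eq:M} is at most $\alpha$ if and only if $t\le\alpha(1-(1+z)^{-2})$. The right side lies between $\frac\alpha2\min\{1,z\}$ and $2\alpha z$.

Since $z^2\le y$, the condition $\rho(m)\le\alpha$ implies $t_0(m)\le4\alpha^3m^2/(dB)$. That is, $(\alpha m)^3\ge dB^2/4$ and $(\alpha m)^{5/2}\ge dB\sqrt L/4$, which is the lower bound.

Conversely, let $x=(dB)^{2/5}L^{1/5}+d^{1/3}B^{2/3}$, so that $B\le x\le2d$. Take $m=Cx/\alpha$ with $C\ge1$, and $t=t_0(m)$. Then
\[
(t/\alpha)^2\le\min\{C^{-1},C^{-5/2}y\},\qquad \min\{1,z^2\}\ge\min\{1,y/\sqrt{1+2C}\}.
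\]
For a large constant $C$ we get $t\le\frac\alpha2\min\{1,z\}$, and so $\rho(m)\le\alpha$.
\end{proof}

\section{An Instance-Optimal Private Identity Tester}\label{sec:ub}

\begin{theorem}\label{thm:ub}
For all $q,\alpha,\beta,\ve,\delta$, there is an $(\ve,\delta)$-differentially private $(\alpha,\beta)$-tester for $q$ that uses $O(M)$ samples. The implied constant is absolute. The same bound holds with $K=0$ when no privacy is required.
\end{theorem}

The tester is Algorithm~\ref{alg:main}. We first describe its parameters, its scores and its decision rule.

In this section, fix $b=2^{16}$ and $a=10b^3$. We have $\rho(2M)\le\alpha$; let $t$ attain the minimum that defines $\rho(2M)$. Set $s=2a^2M$ and $T=st/a$, and use the notation of \eqref{eq:omega}. By \eqref{eq:scale}, $T\ge T_0$ and
\begin{equation}\label{eq:budget}
aT+\sum_{i\ge2}H(\lambda_i,a\omega_i)\le s\alpha .
\end{equation}

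For $\lambda\ge0$ and $\tau\ge16\sqrt{1+\lambda}$, let $\phi(x)$ be $(x-\lambda)/\tau$ clipped to $[-1,1]$. Define the \emph{Huber score} $g_{\lambda,\tau}:\mathbb N\to\mathbb R$ by
\[
\nabla g_{\lambda,\tau}=\phi-\E_\lambda\phi,\qquad \E_\lambda g_{\lambda,\tau}=0 .
\]
Call a symbol $i\ge2$ \emph{rare} if $A\lambda_i\le1/256$, and \emph{common} otherwise. Its score is
\begin{align*}
f_i(x)&=A\cdot\mathbf 1[x\ge2]-\kappa_i\cdot\mathbf 1[x=1]+\lambda_i\kappa_i/8,
&&\kappa_i=\tfrac12\sqrt{A\lambda_i} &&\text{(rare)},\\
f_i(x)&=bA\cdot g_{\lambda_i,\,16A\omega_i'}(x)-\omega_i'/b,
&&\omega_i'=\omega_i+L\lambda_i/T &&\text{(common)}.
\end{align*}
The second line is well defined because $A\omega_i'\ge\sqrt{1+\lambda_i}$.

Finally, let $\psi(z)$ be $\frac{1+2\eta}{1+e^{-\ve z}}-\eta$ clipped to $[0,1]$. When no privacy is required, let $\psi(z)=\mathbf 1[z>0]$.

\begin{algorithm}[h]
\caption{An instance-optimal private identity tester}\label{alg:main}
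\begin{algorithmic}[1]
\State \textbf{Input:} $q,\alpha,\beta,\ve,\delta$ and a dataset of $m=\lceil2s\rceil$ samples
\State Draw $J\sim\Poi(s)$
\State For each $i$, let $N_i$ count the symbol $i$ among the first $\min\{J,m\}$ samples
\State $Z\gets\sum_{i\ge2}f_i(N_i)+2\big(\sum_{i\ge2}N_i-\Lambda\big)_+$
\State Reject with probability $\psi\big((Z-5b^3T)/(5bA)\big)$, and accept otherwise
\end{algorithmic}
\end{algorithm}

\begin{prevproof}{Theorem}{thm:ub}
We need four claims. The first is a general inequality, the next two describe the Huber score, and the last states the property of the $f_i$ that the test relies on.

\begin{claim}\label{clm:exp}
If $|\nabla\varphi|\le1/2$, then $\log\E_\mu e^{\varphi-\E_\mu\varphi}\le\frac12\log\E_\mu e^{4\mu(\nabla\varphi)^2}$.
\end{claim}

\begin{proof}
Let $X=X_1+\dots+X_r$, where the $X_j$ are independent Bernoulli variables of mean $\pi=\mu/r$. The Doob martingale of $\varphi(X)$ has increments $(X_j-\pi)c_j$, where $c_j=\E[\nabla\varphi(X-X_j)\mid X_{<j}]$. Since $|2c_j|\le1$,
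\[
\E\big[e^{2(X_j-\pi)c_j}\mid X_{<j}\big]\le\exp\big(\pi(e^{2c_j}-1-2c_j)\big)\le e^{4\pi c_j^2}.
\]
With $V=\frac1r\sum_j4\mu c_j^2$, it follows that $\E e^{2(\varphi(X)-\E\varphi(X))-V}\le1$. By Cauchy--Schwarz and two applications of Jensen's inequality,
\[
\big(\E e^{\varphi(X)-\E\varphi(X)}\big)^2\le\E e^V\le\frac1r\sum_j\E e^{4\mu c_j^2}\le\E e^{4\mu(\nabla\varphi(X-X_1))^2}.
\]
Let $r\to\infty$. The binomial probabilities converge to the Poisson ones and are bounded by $\mu^x/x!$. As $\varphi$ grows at most linearly, dominated convergence gives the claim.
\end{proof}

In the next two claims, write $g=g_{\lambda,\tau}$, $h=\nabla g$, $G(\mu)=\E_\mu g$ and $D=|\mu-\lambda|$. Note that $|h|\le2$ and $0\le\nabla h\le1/\tau$.

\begin{claim}\label{clm:mean}
For all $\mu\ge0$, we have $G(\mu)\ge\min\{D^2/(4\tau),D/8\}$ and $\E_\mu h^2\le2G(\mu)/\tau+\mu/\tau^2$.
\end{claim}

\begin{proof}
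By \eqref{eq:deriv}, $G'=\E_\mu h$ and $G''=\E_\mu\nabla h\in[0,1/\tau]$. By construction, $G(\lambda)=G'(\lambda)=0$.

Suppose that $D\le\tau/2$. Since $\tau\ge16\sqrt{1+\lambda}$, we have $\mu\le\lambda+\tau/2\le\tau^2/16$ and $\tau/2-1\ge7\tau/16$. Chebyshev's inequality gives $|N-\mu|\le\tau/2-1$ with probability at least $1/2$, and on that event $\nabla h(N)=1/\tau$. So $G''\ge1/(2\tau)$ in this range, and $G(\mu)\ge D^2/(4\tau)$. For $D>\tau/2$, convexity then gives $G(\mu)\ge D/8$.

Integrating $(G'^2)'=2G'G''$ from $\lambda$ to $\mu$ gives $G'(\mu)^2\le2G(\mu)/\tau$. Also, $\Var[h(N)]\le\E(\phi(N)-\phi(\mu))^2\le\mu/\tau^2$. Adding these proves the second bound.
\end{proof}

\begin{claim}\label{clm:mgf}
Let $R=1+\lambda/\tau$. For all $\mu\ge0$ and $|y|\le1/(24R)$,
\[
\log\E_\mu e^{y(g-G(\mu))}\le y^2\big(12\lambda^2/\tau^2+128R\,G(\mu)\big).
\]
\end{claim}

\begin{proof}
Let $\vartheta=4y^2\mu$ and $Y=\log\E_\mu e^{\vartheta h^2}$. By Claim~\ref{clm:exp}, the left side is at most $Y/2$.

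If $\mu>2R\tau=2(\lambda+\tau)$, then $D\ge\mu/2>\tau$, and so $G(\mu)\ge\mu/16$. Hence $Y/2\le8y^2\mu\le128y^2G(\mu)$.

Now let $\mu\le2R\tau$. Then $|y|\mu\le\tau/12$, which gives $8\vartheta\le\tau$ and $32\mu\vartheta\le\tau^2$. We have $|\nabla(h^2)|\le4/\tau$, so Claim~\ref{clm:exp} applies again, with $\varphi=\vartheta h^2$. Since $\nabla(h^2)=\nabla h\cdot(2h+\nabla h)$,
\[
4\mu(\nabla\varphi)^2\le4\mu\vartheta^2\big(8h^2/\tau^2+2/\tau^4\big)\le\vartheta h^2+\vartheta\mu/\tau^2 .
\]
Therefore $Y\le\vartheta\E_\mu h^2+\frac12(Y+\vartheta\mu/\tau^2)$. Rearranging and using Claim~\ref{clm:mean},
\[
Y/2\le y^2\big(8\mu G(\mu)/\tau+6\mu^2/\tau^2\big)\le y^2\big(16R\,G(\mu)+12\lambda^2/\tau^2+12D^2/\tau^2\big).
\]
Finally $D\le2R\tau$, so $D^2\le(4\tau+8D)G(\mu)\le20R\tau G(\mu)$. As $\tau\ge16$, the term $12D^2/\tau^2$ is at most $15R\,G(\mu)$.
\end{proof}

\begin{claim}\label{clm:score}
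Let $\theta=L/(b^3T)$. For every $i\ge2$, we have $|\nabla f_i|\le2bA$ and $\E_{\lambda_i}e^{\theta f_i}\le1$. Moreover, for all $\mu\ge0$,
\[
-\frac1\theta\log\E_\mu e^{-\theta f_i}\ge(\lambda_i-\mu)_+-H(\lambda_i,a\omega_i)-\frac{L\lambda_i}T .
\]
\end{claim}

\begin{proof}
The bound on $\nabla f_i$ is immediate. We drop the index $i$.

\emph{Rare symbols.} Let $\tilde f=f-\lambda\kappa/8$. We have $A\lambda=4\kappa^2$, $\kappa\le1/32$, $e^{-\lambda}\ge1/2$ and $\theta\kappa\le\theta A\le1$. On $[0,1]$ we use $e^x-1\le2x$ and $1-e^{-x}\ge x/2$. Under $\Poi(\lambda)$, the probability of $N\ge2$ is at most $\lambda^2/2$, so
\[
\E_\lambda e^{\theta\tilde f}-1\le\theta\big(A\lambda^2-\lambda\kappa/4\big)\le-\theta\lambda\kappa/8 .
\]
This gives $\E_\lambda e^{\theta f}\le1$. For any $\mu$, the values $N\ge3$ contribute negatively to the next expression, so
\[
\E_\mu e^{-\theta\tilde f}-1\le\theta e^{-\mu}\big(2\kappa\mu-A\mu^2/4\big)\le\theta\min\{\mu,4\kappa^2/A\}=\theta\min\{\mu,\lambda\}.
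\]
Hence $-\frac1\theta\log\E_\mu e^{-\theta f}\ge(\lambda-\mu)_+-(\lambda-\lambda\kappa/8)$. By \eqref{eq:H} and $\omega\ge1/A$,
\[
\lambda-H(\lambda,a\omega)\le2\lambda\sqrt{A\lambda/a}=4\lambda\kappa/\sqrt a\le\lambda\kappa/8,
\]
which finishes this case.

\emph{Common symbols.} Apply Claim~\ref{clm:mgf} with $\tau=16A\omega'$ and parameters $\pm y$, where $y=\theta bA=L/(b^2B)$. Since $\omega'\ge L\lambda/T$, we have $yR\le2/b^2\le1/256$. Since $\omega'^3\ge L\lambda^2/T$, we have $12y^2\lambda^2/\tau^2\le\theta\omega'/b$. Thus
\[
\log\E_\mu e^{\pm y(g-G(\mu))}\le\theta\omega'/b+yG(\mu)/2 .
\]
The plus sign at $\mu=\lambda$ gives $\E_\lambda e^{\theta f}\le1$. The minus sign and Claim~\ref{clm:mean} give
\[
-\frac1\theta\log\E_\mu e^{-\theta f}\ge\frac{bA\,G(\mu)}2-\frac{2\omega'}b
\ge\min\left\{\frac{bD^2}{128\omega'},D\right\}-\frac{2\omega'}b\ge D-\frac{34\omega'}b .
\]
By \eqref{eq:omegabound}, $\omega\le257\lambda$. So \eqref{eq:H} gives $H(\lambda,a\omega)\ge\omega/1028\ge34\omega/b$, and therefore $34\omega'/b\le H(\lambda,a\omega)+L\lambda/T$.
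\end{proof}

\paragraph{Correctness.}
By \eqref{eq:budget}, $s\ge aT\ge9L$, so \eqref{eq:tails} gives $\Pr[J>m]\le\beta^3$. At this cost in error probability, we may take the $N_i$ to be independent Poisson variables with means $\mu_i=sp_i$. Let $N'=\sum_{i\ge2}N_i$, and recall that $T\ge\max\{L,\sqrt{L\Lambda}\}$.

Suppose that $p=q$. By Claim~\ref{clm:score} and Markov's inequality, $\sum_if_i(N_i)\le3L/\theta=3b^3T$ except with probability $\beta^3$. By \eqref{eq:tails}, $N'\le\Lambda+4T$ except with probability $\beta^3$. When both hold, $Z\le4b^3T$.

Suppose that $p$ is far. By the same argument, and since $L\Lambda/T\le T$,
\[
\sum_{i\ge2}f_i(N_i)\ge\sum_{i\ge2}(\lambda_i-\mu_i)_+-\sum_{i\ge2}H(\lambda_i,a\omega_i)-T-3b^3T
\]
except with probability $\beta^3$. Let $D_1=(\lambda_1-\mu_1)_+$. If $D_1>0$, then $N'\sim\Poi(\Lambda+D_1)$, so except with probability $\beta^3$,
\[
N'-\Lambda\ge D_1-\sqrt{6L\Lambda}-\sqrt{6LD_1}\ge D_1/2-6T .
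\]
Thus $2(N'-\Lambda)_+\ge D_1-12T$, which also holds if $D_1=0$. Since $\sum_{i\ge1}(\lambda_i-\mu_i)_+\ge s\alpha$, inequality \eqref{eq:budget} gives $Z\ge(a-3b^3-13)T\ge6b^3T$.

In both cases the argument of $\psi$ has the correct sign and magnitude at least $b^2B/5>2K$. Without privacy, the output is then correct. With privacy, we have $1-\psi(z)=\psi(-z)$ and $e^{2\ve K}\ge1+2/\gamma$, so the output is wrong with probability at most
\[
\psi(-2K)\le\left(\frac{\gamma(1+2\eta)}{2(1+\gamma)}-\eta\right)_+\le\frac\beta2 .
\]
The last step uses $\gamma(1+2\eta)\le(1+\gamma)(\gamma+\eta)$. The total error probability is at most $3\beta^3+\beta/2\le\beta$. The sample size is $\lceil4a^2M\rceil=O(M)$.

\paragraph{Privacy.}
Fix $J$, which is independent of the data. Replacing one sample changes at most two counts, each by one, and changes $N'$ by at most one. So $Z$ changes by at most $4bA+2\le5bA$, and the argument of $\psi$ changes by at most $1$.

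The function $\log(\psi(z)+\eta)$ is a clipped copy of $\log\frac{1+2\eta}{1+e^{-\ve z}}$, so it is $\ve$-Lipschitz. The same is true of $\log(1-\psi(z)+\eta)=\log(\psi(-z)+\eta)$. By \eqref{eq:shift}, both outputs satisfy the privacy inequality. Averaging over $J$ preserves it.
\end{prevproof}

\section{A Matching Lower Bound}\label{sec:lb}

\begin{theorem}\label{thm:lb}
For every $\alpha_0\in(0,1)$ there is a constant $c>0$ such that $m^*\ge cM$ for all $q,\beta,\ve,\delta$ and all $\alpha\le\min\{\alpha_0,1-q_n\}$. The same bound holds with $K=0$ when no privacy is required.
\end{theorem}

\begin{prevproof}{Theorem}{thm:lb}
Let $\xi=(1-\alpha_0)/4$. In this section, $a\ge16$ is a sufficiently large constant that depends on $\alpha_0$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\alpha_0$, but not on $a$. For a function on $[n]^m$, we write $\E_p$ and $\Pr_p$ for $m$ independent samples from $p$.

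We begin by replacing privacy with a Lipschitz condition.

\begin{claim}\label{clm:lip}
There are an integer $m$ with $240B\le m=O(m^*)$ and a function $u:[n]^m\to[0,1]$ such that $\E_q[1-u]\le\beta^{40}$, and $\E_pu\le\beta^{40}$ for every far $p$. If $K>0$, then $u$ changes by at most $1/K$ between neighbors.
\end{claim}

\begin{proof}
Run an optimal tester on $841$ disjoint blocks and take the majority. This preserves privacy, because each entry affects only one block. The error is at most $(4\beta(1-\beta))^{420}\le\beta^{42}$, since $4\beta(1-\beta)\le\beta^{1/10}$ for $\beta\le1/3$.

Let $r(x)$ be the resulting acceptance probability on the dataset $x$. If $K=0$, take $u=r$. Otherwise, take
\[
u=\frac{\log(1+r/\gamma)}{\log(1+1/\gamma)} .
\]
By \eqref{eq:shift} and $\gamma\ge\eta$, the numerator changes by at most $\ve$ between neighbors. The denominator is $\ve K$. Concavity gives $u\ge r$, and the inequalities $\frac x{1+x}\le\log(1+x)\le x$ give $u\le(1+1/\gamma)r\le r/\beta^2$. This proves the bounds on the expectations.

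Now take $p$ at distance exactly $\alpha$ from $q$. Since $\E_qu-\E_pu\ge1/2$, the Lipschitz bound gives $m\ge K/2$. The two datasets can be coupled to be equal with probability $(1-\alpha)^m$, so $(1-\alpha_0)^m\le2\beta^{40}$ and $m=\Omega(L)$. Thus $m=\Omega(B)$. Appending ignored samples makes $m\ge240B$ at the cost of a constant factor.
\end{proof}

Set $s=2m$, and note that $T_0\le s$. It suffices to prove $M\le a^2s$. Suppose otherwise, so that $\rho(a^2s)>\alpha$. For $T\ge T_0$, write $d_i=\omega_i/a$. By \eqref{eq:scale},
\begin{equation}\label{eq:excess}
T/a+\sum_{i\ge2}H(\lambda_i,d_i)>s\alpha\qquad\text{for every }T\ge T_0 .
\end{equation}

\paragraph{The alternatives.}
Let $z_i=\sqrt{\lambda_i/d_i}$, $\sigma_i=\min\{d_i,\lambda_iz_i\}$ and $S=\sum_{i\ge2}\sigma_i$. The sum $S$ is a continuous function of $T$, and it is at most $\Lambda$. By the intermediate value theorem, we can fix $T$ so that
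\[
T=\max\{T_0,S\}.
\]
Let $k$ be the largest index $i\ge2$ with $d_i\le\lambda_i/8$, or $k=2$ if there is none. For $3\le i\le k$ we have $d_i\le\lambda_i/8$ and $\sigma_i=d_i$. Call the symbols $i>k$ \emph{light}. They satisfy $z_i<3$, and so $\lambda_iz_i=d_iz_i^3\le27\sigma_i$.

We define a random vector $\mu$ with mean $\lambda$ by the following independent choices.
\begin{itemize}
\item For each $j$ with $2\le j\le k/2$, let $\Delta_j=4d_{2j}\le\lambda_{2j}/2$. With a uniformly random sign, set $(\mu_{2j-1},\mu_{2j})=(\lambda_{2j-1},\lambda_{2j})\pm(\Delta_j,-\Delta_j)$.
\item For each light $i$ with $\lambda_i>0$, let $\pi_i=\xi z_i/3\le\xi$ and $\nu_i=\lambda_i/\pi_i$. Set $\mu_i=\nu_i$ with probability $\pi_i$, and $\mu_i=0$ otherwise.
\item For every other symbol, including $1$ and $2$, set $\mu_i=\lambda_i$.
\end{itemize}
Light symbols of mass zero play no role, and we omit them from sums.

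A light symbol has $\omega_i>a\lambda_i/8\ge2\lambda_i$. By \eqref{eq:omegabound} it follows that $d_i\le2/(aA)$. Since $\nu_i=3d_iz_i/\xi$ and $S\le T=AB$,
\begin{equation}\label{eq:light}
\lambda_i\le\nu_i=O(1/a),\qquad \sum_{i>k}\Var[\mu_i]\le\sum_{i>k}\lambda_i\nu_i\le\frac{81}\xi\sum_{i>k}d_i\sigma_i=O(B/a).
\end{equation}

Say that pair $j$ has \emph{type 1} if $\omega_{2j}=\sqrt{1+\lambda_{2j}}/A$, and \emph{type 2} otherwise. Using $\sum_jd_{2j}\le S\le T$, we get
\begin{equation}\label{eq:pairs}
\sum_{\text{type 1}}\frac{\Delta_j^2}{\sqrt{1+\lambda_{2j}}}=\sum_{\text{type 1}}\frac{16d_{2j}}{aA}\le\frac{16B}a,\qquad
\sum_{\text{type 2}}\frac{\Delta_j^4}{\lambda_{2j}^2}=\sum_{\text{type 2}}\frac{256L\,d_{2j}}{a^3T}\le\frac{256L}{a^3}.
\end{equation}
A pair of type 1 has $\Delta_j\le\min\{\lambda_{2j},\sqrt{1+\lambda_{2j}}\}$. Considering $\lambda_{2j}\le1$ and $\lambda_{2j}>1$ separately gives $\Delta_j^2\sqrt{1+\lambda_{2j}}\le3\lambda_{2j}^2$. Hence
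\begin{equation}\label{eq:pairs2}
\sum_{\text{type 1}}\Delta_j^4/\lambda_{2j}^2\le48B/a .
\end{equation}

\paragraph{Distance.}
Let $W$ consist of symbol $1$, the lowered member of each pair, and the light symbols with $\mu_i=0$. Note that $2\notin W$. The mass removed from $W$ is
\[
Y=\sum_{i\in W}(\lambda_i-\mu_i)=\sum_j\Delta_j+\sum_{i>k}\lambda_i\mathbf 1[\mu_i=0].
\]

\begin{claim}\label{clm:gain}
$\E Y\ge s\alpha-9T_0/a$.
\end{claim}

\begin{proof}
We have $\omega_2\le2T_0$, because $\sqrt{1+\Lambda}\le2T_0$ and $L\Lambda^2/T\le T_0^3$. Since the $d_i$ are nonincreasing,
\[
\sum_j\Delta_j\ge2\sum_{i=4}^kd_i\ge2\sum_{i=2}^kd_i-4d_2\ge\sum_{i=2}^k\big(H(\lambda_i,d_i)+\sigma_i\big)-\frac{8T_0}a .
\]
For light $i$, \eqref{eq:H} gives $\lambda_i-H(\lambda_i,d_i)\ge\lambda_iz_i/4$, while $\pi_i\le z_i/12$. So $\lambda_i(1-\pi_i)\ge H(\lambda_i,d_i)+\sigma_i/6$. Summing and applying \eqref{eq:excess},
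\[
\E Y\ge s\alpha-T/a+S/6-8T_0/a .
\]
The claim follows from $T\le T_0+S$.
\end{proof}

Let $\zeta=T_0/(s\sqrt a)\le1/\sqrt a$. The random parts of $Y$ and of $\|\mu\|_1$ come only from light symbols. Each is a sum of independent terms in $[0,O(1/a)]$ with total mean at most $\Lambda$. By Bernstein's inequality, except with probability $\beta^{20}$, both deviate from their means by $O(\sqrt{L\Lambda/a}+L/a)=O(s\zeta)$. Call $\mu$ \emph{typical} when this happens. A typical $\mu$ has $\|\mu\|_1=s(1\pm O(\zeta))\ge3m/2$.

The distribution $\mu/\|\mu\|_1$ need not be far. The next claim shows that it is rejected regardless.

\begin{claim}\label{clm:stable}
If $\mu$ is typical and $p=\mu/\|\mu\|_1$, then $\Pr_p[u\ge1/2]\le\beta^{19}$.
\end{claim}

\begin{proof}
Every set $V$ satisfies $p(V)=\mu(V)/s\pm O(\zeta)$. In particular, $q(W)-p(W)\ge\E Y/s-O(\zeta)$.

If $\sum_{i\le k}q_i<\xi$, then $\E Y/s\ge(1-\xi)^2\ge\alpha_0+2\xi$. So $p$ is far, and Markov's inequality proves the claim.

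Assume now that $\sum_{i\le k}q_i\ge\xi$. In pair $j$, the lowered member has $\mu$-mass at least $\lambda_{2j}/2$, and the raised member has $\mu$-mass at least $\lambda_{2j}$. Since $1\in W$, $2\notin W$ and the $\lambda_i$ are nonincreasing,
\[
\mu(W)\ge\frac14\sum_{i\le k}\lambda_i,\qquad \mu(W^c)\ge\frac12\sum_{i=2}^k\lambda_i+\sum_{i>k}\mu_i .
\]
Together with Claim~\ref{clm:gain}, this gives
\[
p(W)\ge\xi/5,\qquad p(W^c)\ge(1-q_1)/2-O(\zeta),\qquad q(W)-p(W)\ge\alpha-O(\zeta).
\]
Let $p'=(1-\zeta')p+\zeta'p(\cdot\mid W^c)$. If $p(W^c)=0$, use the point mass at $2$ in place of the conditional distribution. This moves mass $\zeta'p(W)\ge\zeta'\xi/5$ from $W$ to $W^c$. We can therefore choose $\zeta'=O(\zeta)$, which is at most $1/2$ for large $a$, so that $p'$ is far and
\[
p'(W^c)\ge\max\{\zeta',(1-q_1)/2\}.
\]

\emph{Case $T_0\le2K$.} Here $K\ge L$, because $T_0\ge K+L$. Datasets from $p$ and $p'$ can be coupled so that they differ in at most $X\sim\mathrm{Binomial}(m,\zeta')$ entries. We have $\E X=O(K/\sqrt a)$, so a Chernoff bound gives $\Pr[X\ge K/4]\le(4e\,\E X/K)^{K/4}\le\beta^{40}$ for large $a$. By the Lipschitz property,
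\[
\Pr\nolimits_p[u\ge1/2]\le\Pr\nolimits_{p'}[u\ge1/4]+\beta^{40}\le5\beta^{40}.
\]

\emph{Case $T_0>2K$.} Here either $T_0=B<2L$ or $T_0=\sqrt{L\Lambda}$. The likelihood ratio $p/p'$ is constant on $W$ and on $W^c$, so
\[
\chi^2(p\,\|\,p')=\frac{(\zeta'p(W))^2}{p'(W)\,p'(W^c)}\le\frac{2\zeta'^2}{p'(W^c)} .
\]
If $T_0<2L$, then $m\chi^2\le2m\zeta'=O(L/\sqrt a)$. If $T_0=\sqrt{L\Lambda}$, then $m\chi^2\le4m\zeta'^2/(1-q_1)=O(L/a)$. Either way $(1+\chi^2)^m\le e^L$ for large $a$. By Cauchy--Schwarz,
\[
\Pr\nolimits_p[u\ge1/2]\le\big(e^L\Pr\nolimits_{p'}[u\ge1/2]\big)^{1/2}\le(2\beta^{39})^{1/2}\le\beta^{19}.\qedhere
\]
\end{proof}

\paragraph{Indistinguishability.}
We now pass to count vectors $N\in\mathbb N^n$, viewed as multisets. If $N$ has fewer than $m$ elements, pad it to size $m$ with copies of symbol $1$. Draw an ordered sample $x$ of size $m$ from it without replacement, and let $U(N)=\E[(2u(x)-1)_+]\in[0,1]$.

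If $K>0$, adding one element to $N$ changes $U$ by at most $2/K$, because the two samples can be coupled to differ in at most one entry. Indeed, when $N$ is padded, the new element replaces one padding symbol. Otherwise, sample from the larger multiset, and if the new element is drawn, replace it by a uniformly random unused one.

Let $P$ be the law of independent counts $N_i\sim\Poi(\lambda_i)$. Let $Q$ be the law obtained by first drawing $\mu$ and then drawing independent $N_i\sim\Poi(\mu_i)$. By \eqref{eq:tails}, a Poisson variable of mean at least $3m/2$ is below $m$ with probability at most $e^{-m/12}\le\beta^{20}$. Given $\mu$, and given that no padding occurs, $x$ consists of independent samples from $\mu/\|\mu\|_1$. Claims~\ref{clm:lip} and~\ref{clm:stable} therefore give
\begin{equation}\label{eq:sep}
\E_P[1-U]\le2\beta^{40}+\beta^{20}\le\beta^{19},\qquad \E_QU\le\beta^{19}+2\beta^{20}\le\beta^{18}.
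\end{equation}
We derive a contradiction by going from $P$ to $Q$ in two steps.

Let $\mathcal J$ be the set of pairs of type 2 if $K\ge L$, and the set of all pairs if $K<L$. Let $Q'$ be the law of the counts when only the pairs in $\mathcal J$ are perturbed. The likelihood ratio of pair $j$ with respect to $P$ is the average, over the two signs, of
\[
(1\pm\Delta_j/\lambda_{2j-1})^{N_{2j-1}}(1\mp\Delta_j/\lambda_{2j})^{N_{2j}} .
\]
By the Poisson generating function, its second moment is $\cosh(\Delta_j^2/\lambda_{2j-1}+\Delta_j^2/\lambda_{2j})\le\exp(2\Delta_j^4/\lambda_{2j}^2)$. By \eqref{eq:pairs} and \eqref{eq:pairs2}, $\E_P(dQ'/dP)^2\le e^{O(L/a)}\le e^L$. Cauchy--Schwarz and \eqref{eq:sep} give $\E_{Q'}[1-U]\le\beta^9$, so
\begin{equation}\label{eq:mid}
\E_{Q'}U\ge0.9 .
\end{equation}

The second step uses the following estimate.

\begin{claim}\label{clm:second}
Let $F:\mathbb N^n\to[0,1]$ change by at most $\ell$ when one count changes by one. Let $\Gamma(\mu)$ be its expectation under independent Poisson counts with means $\mu$. Whatever the other means are, perturbing a light symbol $i$ changes the expected value of $\Gamma$ by at most $\ell\lambda_i\nu_i$. Perturbing a pair $j$ changes it by $O(\ell\Delta_j^2/\sqrt{1+\lambda_{2j}})$.
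\end{claim}

\begin{proof}
By \eqref{eq:deriv}, $\partial_{i'}\Gamma$ is the expectation of a function bounded by $\ell$ in absolute value. Applying both forms of \eqref{eq:deriv} to that function gives $|\partial_i\partial_{i'}\Gamma|\le\ell\min\{2,\mu_i^{-1/2}\}$. Each perturbation has mean zero, so the linear term in Taylor's formula vanishes in expectation. For a light symbol, the expected remainder is at most $\ell\,\Var[\mu_i]\le\ell\lambda_i\nu_i$. For a pair, both means stay at least $\lambda_{2j}/2$ along the segment of perturbation, which gives the stated bound.
\end{proof}

Suppose that $K\ge L$. Apply Claim~\ref{clm:second} to $U$ with $\ell=2/K$, perturbing the light symbols and the pairs of type 1 one at a time. By \eqref{eq:light} and \eqref{eq:pairs},
\[
|\E_QU-\E_{Q'}U|=O\big(B/(aK)\big)=O(1/a).
\]
For large $a$, this contradicts \eqref{eq:sep} and \eqref{eq:mid}.

Suppose that $K<L$. Then $Q$ and $Q'$ differ only on the light symbols. For such a symbol, let $P_i=\Poi(\lambda_i)$, and let $Q_i$ be the law of its count under $Q$. Claim~\ref{clm:second}, applied to indicator functions, gives $\dtv(P_i,Q_i)\le\lambda_i\nu_i$. Jensen's inequality gives $Q_i(0)\ge P_i(0)$. For $x\ge1$, since $\lambda_i\le\nu_i\le1$,
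\[
Q_i(x)=e^{-\nu_i}\lambda_i\nu_i^{x-1}/x!\ge P_i(x)/e .
\]
Consequently,
\[
\chi^2(P_i\,\|\,Q_i)=\sum_x\big(P_i(x)-Q_i(x)\big)\frac{P_i(x)}{Q_i(x)}\le e\cdot\dtv(P_i,Q_i)\le e\lambda_i\nu_i .
\]
By independence, \eqref{eq:light} and $B<2L$, we get $\E_Q(dQ'/dQ)^2\le e^{O(L/a)}\le e^L$. Cauchy--Schwarz and \eqref{eq:sep} now give $(\E_{Q'}U)^2\le e^L\,\E_QU\le\beta^{17}$, which contradicts \eqref{eq:mid}.

Both cases are impossible, so $M\le a^2s=O(m^*)$.
\end{prevproof}

\begin{thebibliography}{CKMSU19}

\bibitem[ACT18]{ACT18} J.~Acharya, C.~L.~Canonne and H.~Tyagi. Distributed simulation and distributed inference. arXiv:1804.06952, 2018.

\bibitem[ADK15]{ADK15} J.~Acharya, C.~Daskalakis and G.~Kamath. Optimal testing for properties of distributions. In \emph{NIPS}, 2015.

\bibitem[ADR18]{ADR18} M.~Aliakbarpour, I.~Diakonikolas and R.~Rubinfeld. Differentially private identity and equivalence testing of discrete distributions. In \emph{ICML}, 2018. arXiv:1707.05497.

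\bibitem[ASZ18]{ASZ18} J.~Acharya, Z.~Sun and H.~Zhang. Differentially private testing of identity and closeness of discrete distributions. In \emph{NeurIPS}, 2018. arXiv:1707.05128.

\bibitem[BCG19]{BCG19} E.~Blais, C.~L.~Canonne and T.~Gur. Distribution testing lower bounds via reductions from communication complexity. \emph{ACM Transactions on Computation Theory}, 2019.

\bibitem[BG99]{BG99} S.~G.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{Journal of Functional Analysis}, 1999.

\bibitem[BL98]{BL98} S.~G.~Bobkov and M.~Ledoux. On modified logarithmic Sobolev inequalities for Bernoulli and Poisson measures. \emph{Journal of Functional Analysis}, 1998.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BW19]{BW19} S.~Balakrishnan and L.~Wasserman. Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. \emph{Annals of Statistics}, 2019.

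\bibitem[Can24]{Can24} C.~L.~Canonne. Open problem: tight characterization of instance-optimal identity testing. In \emph{COLT}, PMLR 247:5312--5316, 2024.

\bibitem[CC20]{CC20} J.~Chhor and A.~Carpentier. Sharp local minimax rates for goodness-of-fit testing in multivariate binomial and Poisson families and in multinomials. arXiv:2012.13766, 2020.

\bibitem[CDK17]{CDK17} B.~Cai, C.~Daskalakis and G.~Kamath. Priv'IT: private and sample efficient identity testing. In \emph{ICML}, 2017. arXiv:1703.10127.

\bibitem[CJKL22]{CJKL22} C.~L.~Canonne, A.~Jain, G.~Kamath and J.~Li. The price of tolerance in distribution testing. In \emph{COLT}, 2022. arXiv:2106.13414.

\bibitem[CKMSU19]{CKMSU19} C.~L.~Canonne, G.~Kamath, A.~McMillan, A.~Smith and J.~Ullman. The structure of optimal private tests for simple hypotheses. In \emph{STOC}, 2019.

\bibitem[DGPP18]{DGPP18} I.~Diakonikolas, T.~Gouleakis, J.~Peebles and E.~Price. Sample-optimal identity testing with high probability. In \emph{ICALP}, 2018.

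\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[GP22]{GP22} S.~Gupta and E.~Price. Sharp constants in uniformity testing via the Huber statistic. In \emph{COLT}, 2022. arXiv:2206.10722.

\bibitem[Kim26a]{Kim26a} I.~Kim. High-confidence minimax testing with prescribed errors. arXiv:2606.31593, 2026.

\bibitem[Kim26b]{Kim26b} I.~Kim. Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974, 2026.

\bibitem[Pan08]{Pan08} L.~Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Transactions on Information Theory}, 2008.

\bibitem[VV17]{VV17} G.~Valiant and P.~Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM Journal on Computing}, 2017.

\end{thebibliography}
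\end{document}
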